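# Weak interactions close the rigidity window of two-dimensional covalent networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigid clusters in the adaptive model of covalent networks of Yan and Wyart, whose simulations suggested that weak non-covalent forces suppress the "rigidity window". We prove this suppression in two dimensions. Below any fixed coordination smaller than the Maxwell value, and for small enough weak forces, the sizes of rigid clusters have an exponential tail, uniformly in system size. The percolation probability thus vanishes exactly at nonzero temperature and nonzero weak coupling. The proof rests on an inequality for the cost of a bond, which also forces any fracton spectrum to end at a nonzero frequency.

---

Whether a network of strong bonds can bear a load depends mainly on its coordination $z$. Counting constraints gives a threshold $z_c=2d$ for central forces in dimension $d$ [1], and a similar count organizes the properties of chalcogenide glasses [2]. Experiments on these glasses, however, find an intermediate phase spread over a range of compositions [3]. It is therefore important to know whether a network in equilibrium can be rigid below $z_c$.

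Three answers have been given. If bonds are placed at random, rigidity percolates slightly below $z_c$ [4]. If over-constrained regions are forbidden, simulations find a *rigidity window* below $z_c$, in which a rigid cluster spans the system with probability $0<p(z)<1$ and cluster sizes follow a power law [5,6] (see [7] for random graphs). Finally, Yan and Wyart [8] added weak interactions of relative stiffness $\alpha$, and found that at temperature $T=\alpha$ the window disappears. Their evidence consists of finite-size extrapolations and a qualitative convexity argument. Later work on the thermodynamics of the model [9] and on vibrational entropy [10] relies on simulations and approximate entropies. The closest theorem we know concerns connectivity: loopless networks do not percolate on the square lattice [11]. It has no direct counterpart for rigidity, since the corresponding stress-free networks are those that display the window.

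In this Letter we prove that weak interactions remove the window. We obtain more than the absence of percolation: the weight of large rigid clusters decays exponentially, which also excludes a line of critical points with fractal clusters.

We use the model of [8]. Its $N=L^2$ nodes form a periodic triangular lattice, with a fixed periodic distortion that flattens no triangle. On its $3N$ links we place $zN/2$ mobile springs of unit stiffness, at most one per link. An occupied link is called a bond. Each spring carries an independent standard Gaussian mismatch $\epsilon_\gamma$ of its rest length. The energy of a placement $\Gamma$ is

$$H(\Gamma)=\min_u \tfrac12\left(|Su-\epsilon|^2+\alpha|u|^2\right)=\tfrac12\,\epsilon\cdot\alpha(\alpha+SS^t)^{-1}\epsilon . \tag{1}$$

Here $u$ is the displacement field, and the row $S_e$ of the structure matrix gives the extension of bond $e$, so $|S_e|^2=2$. Eq. (1) is the harmonic energy with isotropic weak forces used in the S.I. of [8], in the form of Eq. (6) of [9].

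In the *quenched* model, which is that of [8], placements have weight $e^{-H/T}$ at fixed mismatches, and probabilities are then averaged over mismatches. In the *annealed* model [9], the weight itself is averaged. Rigid clusters are those of the pebble game [4,12]: a set of $n$ nodes is rigid if it contains $2n-3$ bonds of which any $n'\ge2$ nodes span at most $2n'-3$.

**Theorem.** *Fix $z_0<z_c=4$ and $\theta_0\ge1/2$. There are $\alpha_0,n_0>0$ such that, for all $z\le z_0$, $0<\alpha\le\alpha_0$, $\alpha/2\le T\le\theta_0\alpha$, and all $N$ and $n$, the quenched model satisfies*

$$\mathrm{Prob}(\text{a given node is in a rigid cluster of at least } n \text{ nodes})\le 2e^{-n/n_0}. \tag{2}$$

*The annealed model satisfies the same bound for all $0<T\le\theta_0\alpha$.*

The largest rigid cluster therefore has $O(\ln N)$ nodes. The spanning probability $p(z)$ is exponentially small in $L$, and the order parameter $P_\infty$ is zero. The width of any window below $z_c$ tends to zero as $\alpha\to0$ at fixed $T/\alpha$, whereas for $\alpha=0$ it is about $0.06$ [6,8].

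*Cost of a bond:* The compliance of an empty link $f$, in units of $1/\alpha$, is

$$R_f(\Gamma)=\alpha+S_f\cdot\alpha(\alpha+S^tS)^{-1}S_f . \tag{3}$$

For a bond $e$ we write $R_e=R_e(\Gamma\setminus e)$. A Schur complement gives $1/R_e=[(\alpha+SS^t)^{-1}]_{ee}$. A spring fits on a link only if its mismatch lies in an interval of width of order $\sqrt{R_fT/\alpha}$, so stiff links are rarely occupied. We make this precise in S.I. A by particle insertion [13]. For any $F\ge0$ that depends only on which links are occupied,

$$\mathbb E_M\sum_{e\in\Gamma}R_e^{-1/2}F(\Gamma\setminus e,e)\;\le\;\mu\,\mathbb E_{M-1}\sum_{f\notin\Gamma}F(\Gamma,f). \tag{4}$$

Here $\mathbb E_M$ is the average with $M\le z_0N/2$ springs, with an exponentially rare set of mismatches omitted. The constant $\mu\ge1$ depends on $z_0$ and $\theta_0$, but not on $\alpha$ or $N$. This is where $T\lesssim\alpha$ is used.

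*Density of vibrational modes:* Take $F=1$ in Eq. (4), and use $(A^{1/2})_{ee}\le (A_{ee})^{1/2}$ for $A=(\alpha+SS^t)^{-1}$. As $N\to\infty$, the density per node $D(\omega)$ of nonzero frequencies obeys

$$\int \frac{D(\omega)\,d\omega}{\sqrt{\omega^2+\alpha}}\le3\mu . \tag{5}$$

The fractons of the window have $D(\omega)\sim\omega^{\tilde d-1}$ with $\tilde d\approx0.75$ [8], for which this integral would diverge as $\alpha\to0$. Any such regime must thus end at a frequency that stays positive in this limit.

*Percolation probabilities:* We outline the mechanism here, and give the proof in S.I. B–E. In an unstressed network and for small $\alpha$, $R_e^{-1/2}$ is the typical tension in $e$ when random forces act on the nodes. By Eq. (4), a rigid region is unlikely if the sum of these tensions exceeds $\mu$ times the number of links where a removed bond could be put back.

Consider a rigid region of density $\rho$ and size $w$. Its random forces add up to $w\sqrt\rho$ and must be carried over a distance $w$. The tension per unit area is then at least of order $\sqrt\rho$, which beats $\mu\rho$ if the region is sparse. If it is dense, all scales contribute and one gains a factor $\sqrt{\ln w}$. This is an Imry–Ma argument [14], with the logarithm of planar optimal matching [15].

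The difficulty is that a single bond can merge many small clusters [6]. The number of links where it can be put back is therefore not controlled by the size of any cluster. We show that if such links are too many, they reveal a denser, nearly rigid region at a smaller scale. Iterating, one reaches the dense case while the scale is still large.

To conclude, weak interactions penalize rigidity even where it creates no stress, and in two dimensions this suffices to destroy the window. Our $\alpha_0$ is very small and we have not estimated it, so the theorem is not a statement about the particular values of $\alpha$ simulated in [8]. It says nothing about $z\ge z_c$ or about the mean-field exponents proposed there. Three dimensions, explicit second-neighbor weak springs, and the quenched model at $T<\alpha/2$ remain open.

## Supplementary Information

Throughout, $\theta=T/\alpha$, $\delta=2-z_0/2$, $\alpha\le1$, and $N$ is large. Positive constants $c,C,c_i,E_i$ depend only on $z_0$, $\theta_0$ and the lattice.

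We use coordinates in which links point along $(1,0)$, $(0,1)$ and $(1,-1)$. Distances are in the sup norm. A box is a square, and $3Q$ is the box concentric with $Q$ and three times as wide. Floppy modes are the elements of $\ker S$, rigid motions included, and $P$ is the projector on them. Bonds are *independent* if their rows $S_e$ are linearly independent.

In the quenched model, $\mathbb E_M$ and the probability $\mathbb P_M$ are restricted, without renormalizing, to $\sum_\gamma\epsilon_\gamma^2\le4N$. Since $M<2N$, this omits a probability at most $e^{-cN}$.

### A. Proof of the insertion inequality.

Let $u$ be the minimizer in Eq. (1) and $m_f=S_f\cdot u$. A spring added on $f$ acts in series with the rest of the network. It multiplies the Boltzmann weight by

$$W_f(\epsilon)=\exp\left[-\frac{(\epsilon-m_f)^2}{2\theta R_f}\right]. \tag{S1}$$

In steps (ii)–(iv) we fix at most $(2-\delta)N$ mismatches with $\sum\epsilon_\gamma^2\le4N$, and take $\theta\ge1/2$.

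*(i) A reference network.* Cut the lattice into boxes of fixed side, leaving any remainder empty. Inside each box keep all links along $(1,0)$ and $(0,1)$. In lexicographic order, each node is attached to earlier nodes by at most two non-parallel links, so these links are independent. If the side is large enough, they form a set $\Gamma_0$ of at least $(2-\delta/2)N$ links. By periodicity its structure matrix obeys $S_0S_0^t\ge\lambda$, with $\lambda>0$ independent of $N$.

*(ii) The energy is of order $NT$.* Any placement inside $\Gamma_0$ has $H/T\le4N/\lambda$. With $M$ springs, the partition function thus satisfies $Z\ge M!\,e^{-4N/\lambda}$. There are at most $2^{3N}M!$ placements. Hence $H/T\le E_0N$ with probability at least $1/2$, where $E_0=4/\lambda+3$.

*(iii) Many links accept a spring.* For any placement, $P$ has rank at least $\delta N$. The row space of $S_0$ has codimension at most $\delta N/2$. Therefore

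$$\sum_{f\in\Gamma_0}S_f\cdot PS_f\ge\lambda\delta N/2 .$$

Each term is at most 2 and vanishes on bonds. Since $R_f\ge S_f\cdot PS_f$, at least $\lambda\delta N/8$ empty links have $R_f\ge\lambda\delta/12$.

Suppose also that $H/T\le(E_0+1)N$. Then

$$\sum_fm_f^2\le12|u|^2\le24\theta(E_0+1)N,$$

so half of those links have $m_f^2\le C\theta$. By Eq. (S1), there are thus $\lambda\delta N/16$ empty links on which any spring with $\epsilon^2\le44$ can be added while raising $H/T$ by at most a constant $E_1$.

*(iv) Many links are isolated.* Call $f$ *isolated* if the 11 links touching its ends, $f$ included, are empty. At most $N/11$ springs have $\epsilon^2>44$, so at least $2N$ links $f$ are touched by none of them.

Take such an $f$, in a placement with $H/T\le E_0N$. Remove the $j\le11$ springs touching $f$, which can only lower $H$. Put them back one at a time on links given by (iii) that do not touch $f$. This can be done in at least $(c_1N)^j$ ways, and each reduces the weight by at most a factor $e^{jE_1}$. Given $f$ and $j$, a final placement arises from at most $(22N)^j$ initial ones. Summing over placements and over $f$ gives

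$$N\le\langle\text{number of isolated links}\rangle\sum_{j=0}^{11}\left(22e^{E_1}/c_1\right)^j ,$$

where $\langle\cdot\rangle$ is the thermal average. The mean number of isolated links is therefore at least $c_2N$.

*(v) Quenched model.* An isolated link has $m_f=0$ and $R_f=2+\alpha$. Since $\theta\ge1/2$, adding a last spring of mismatch $\epsilon$ gives

$$\frac{Z_M}{Z_{M-1}}=\Big\langle\sum_{f\notin\Gamma}W_f(\epsilon)\Big\rangle_{M-1}\ge c_2Ne^{-\epsilon^2/2}.$$

The springs are exchangeable, so the left side of Eq. (4) is $M$ times the contribution of the last one. Integrating over its mismatch bounds that side by

$$M\,\mathbb E_{M-1}\sum_{f\notin\Gamma}F(\Gamma,f)\int\frac{e^{-\epsilon^2/2}\,d\epsilon}{\sqrt{2\pi}}\;\frac{R_f^{-1/2}W_f(\epsilon)}{c_2Ne^{-\epsilon^2/2}} .$$

The integral equals $\sqrt\theta/(c_2N)$, which proves Eq. (4).

*(vi) Annealed model.* The weight of a set of bonds is $[\det(\alpha+SS^t)/\det(\alpha'+SS^t)]^{1/2}$, with $\alpha'=\alpha+1/\theta$. Adding $f$ multiplies it by $(R_f/R_f')^{1/2}$, where $R'_f\in[\alpha',\alpha'+2]$ is Eq. (3) evaluated at $\alpha'$.

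Let $Z_M$ now be the sum of these weights over sets of $M$ bonds. The first part of (iii) holds at any temperature, and gives $MZ_M\ge cN(\alpha'+2)^{-1/2}Z_{M-1}$. The left side of Eq. (4) equals

$$\frac{Z_{M-1}}{Z_M}\,\mathbb E_{M-1}\sum_{f\notin\Gamma} (R_f')^{-1/2}F(\Gamma,f).$$

Hence Eq. (4) holds with $\mu=C\sqrt{1+2\theta_0}$.

The rest of the proof uses the measure only through Eq. (4).

### B. Anchored nodes and the transmission of forces.

A set of nodes $U\subset\Lambda$ is *anchored in* $\Lambda$ if each of its nodes can be assigned two incident bonds, no bond being used twice, so that every assigned bond ends in $U$ or outside $\Lambda$. Three properties follow.

- Adding bonds preserves anchoring.
- If $\Lambda'\subset\Lambda$, then $U\cap\Lambda'$ is anchored in $\Lambda'$.
- The union of two anchored sets is anchored. Keep the assignment of the first, and use that of the second on the remaining nodes.

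A node is *$s$-anchored* if it lies in a set anchored in the ball of radius $s$ around it.

A *subnetwork* $V$ is a set of nodes together with some of the bonds between them. For an independent $V$, let $P$ be its own floppy projector and set

$$d(\Lambda)=\sum_{i\in\Lambda}\operatorname{tr}P_{ii}.$$

This counts the floppy modes residing in $\Lambda$. Deleting $k$ bonds from $V$ raises $d$ by at most $k$. Let $u_e$ be the displacement of least norm that extends $e$ by one and leaves the other bonds of $V$ unchanged. Then

$$(1-P)v=\sum_{e\in V}(S_e\cdot v)\,u_e,\qquad |u_e|^2=[(S_VS_V^t)^{-1}]_{ee}. \tag{S2}$$

Mark one end $i_e$ of each link, so that every node is marked three times. A bond $e$ of $V$ is *$s$-long* if $V\setminus e$ has no nonzero floppy mode supported within distance $s$ of $i_e$.

**If $e$ is $s$-long, then $i_e$ is $s$-anchored in $V\setminus e$.** Indeed, the columns of the structure matrix of $V\setminus e$ that belong to nodes in this ball are linearly independent. A nonzero term in a maximal minor of these columns assigns two bonds to each such node.

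For a box $Q$ we define

$$g(V;Q,s)=\sum_{e\ s\text{-long},\ i_e\in Q}|u_e| .$$

**Lemma 1.** *Let $V$ be independent, let $\Lambda$ be a box with $d(\Lambda)\le1/2$, and let $I$ be a set of nodes of $V$. For each $i\in I$, let $\chi_i$ be a function equal to 1 within distance $s+1$ of $i$, and equal to 0 within distance $s+1$ of the complement of $\Lambda$. Write $\nabla_e$ for the difference across $e$. Then*

$$|I|\le2\sum_{e\ s\text{-long}}|u_e|\Big[\sum_{i\in I}(\nabla_e\chi_i)^2\Big]^{1/2}. \tag{S3}$$

*Proof.* Let $\Pi$ be the restriction to $\Lambda$. On fields supported in $\Lambda$ we have $\Pi(1-P)\Pi\ge1/2$. Put $y_e=[\Pi(1-P)\Pi]^{-1}\Pi u_e$, so that $|y_e|\le2|u_e|$. By Eq. (S2), every field supported in $\Lambda$ satisfies

$$v=\sum_e(S_e\cdot v)\,y_e .$$

Suppose that $\nabla_e\chi_i\neq0$. The ball of radius $s$ around $i_e$ then lies in $\Lambda$ and does not contain $i$. If $e$ is not $s$-long, some nonzero floppy mode $v$ of $V\setminus e$ is supported in this ball. The expansion reduces to $v=(S_e\cdot v)y_e$, and so $y_e(i)=0$.

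Now expand the field $\chi_i\hat x$, where $\hat x$ is a fixed unit vector, and evaluate it at $i$. Since $|S_e\cdot\chi_i\hat x|\le|\nabla_e\chi_i|$, we get

$$1\le\sum_{e\ s\text{-long}}|\nabla_e\chi_i|\,|y_e(i)| .$$

Summing over $i$ and applying the Cauchy–Schwarz inequality gives Eq. (S3). ∎

### C. Bad blocks are rare.

Let $\ell$ be a large power of two and $k=\lceil20\ln\ell\rceil$. A *block* is a box of side $10\ell$. Consider integers $s\ge1$ and $1\le h\le100\ell^2$, and a box $Q$ whose $(s+1)$-neighborhood lies in the block. The event $\mathcal E_j(Q,s,h)$ is that both of the following hold:

- At most $h$ nodes of $Q$ are $s$-anchored.
- The block contains an independent subnetwork $V$ such that $g(V';Q,s)\ge9\mu h$ for every $V'$ obtained from $V$ by deleting at most $j$ bonds.

A block is *bad* if its bonds are not independent, or if some $\mathcal E_k(Q,s,h)$ occurs. Otherwise it is *good*.

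**Lemma 2.** *If $\alpha$ is small enough, depending on $\ell$, then any $p$ disjoint blocks are all bad with $\mathbb P_M$-probability at most $\zeta^p$, where*

$$\zeta=(10\ell)^62^{-k}+300\mu\ell^2\sqrt\alpha .$$

*Proof.* Up to translation, a block has finitely many independent subnetworks. Take $\alpha$ below the least eigenvalue of $S_VS_V^t$ for all of them. Compliances decrease when bonds are added, so for $e\in V$,

$$R_e^{-1}\ge[(\alpha+S_VS_V^t)^{-1}]_{ee}\ge|u_e|^2/2 .$$

Let $\mathcal F$ be an event that does not depend on the links inside the block, and let $j\ge1$. Apply Eq. (4) with $F(\Gamma,f)$ the indicator that $\Gamma\in\mathcal E_{j-1}\cap\mathcal F$ and that $i_f$ is an $s$-anchored node of $Q$.

If $\Gamma\in\mathcal E_j\cap\mathcal F$, every bond $e$ counted in $g(V;Q,s)$ has $F(\Gamma\setminus e,e)=1$. This is because deleting $e$ creates no anchored node, leaves $i_e$ anchored by Sec. B, and leaves $V\setminus e$ as a witness for $\mathcal E_{j-1}$. On the right side of Eq. (4), at most $3h$ links contribute. Hence

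$$\frac{9\mu h}{\sqrt2}\,\mathbb P_M(\mathcal E_j\cap\mathcal F)\le3\mu h\,\mathbb P_{M-1}(\mathcal E_{j-1}\cap\mathcal F).$$

Each step gains a factor smaller than $1/2$. After $k$ steps, $\mathbb P_M(\mathcal E_k\cap\mathcal F)\le2^{-k}\,\mathbb P_{M-k}(\mathcal F)$. There are at most $(10\ell)^6$ choices of $(Q,s,h)$.

If the bonds of the block are dependent, they carry a state of self-stress $\tau$ of unit norm. Then $R_e^{-1}\ge\tau_e^2/\alpha$, so the sum of $R_e^{-1/2}$ over the block is at least $\alpha^{-1/2}$. Take $F$ to be the indicator that $\Gamma\in\mathcal F$ and that $f$ lies in the block. The probability of dependence together with $\mathcal F$ is then at most $300\mu\ell^2\sqrt\alpha\;\mathbb P_{M-1}(\mathcal F)$.

These bounds hold for every $M\le z_0N/2$, so they can be applied to the $p$ blocks in turn. ∎

### D. A large rigid cluster cannot cross a good block.

This section is deterministic, and the block is assumed to be good. We use this assumption as follows. If $g(V';Q,s)\ge g_0>0$ after any deletion of at most $k$ bonds from $V$, then $Q$ contains more than $g_0/(9\mu)$ nodes that are $s$-anchored.

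Say that a box of side $r=e^a$, a power of two, has *type* $(a,b)$ if at least $r^2e^{-b}$ of its nodes are $2r$-anchored. Let $K$ be the least power of two above $[100(k+1)]^3$, and put $\kappa=\ln(8K)$. For large $\ell$ we have $\kappa\le4\ln\ln\ell$. Below, $B$ is a large constant that depends only on $\mu$.

*Extracting a stiff subnetwork.* We count the floppy modes created by a cut, as in [16]. Take a box of type $(a,b)$ with $b\ge3$. Its $2r$-anchored nodes belong to the largest set $U$ anchored in the tripled box. Let $U_j$ be the part of $U$ within distance $j$ of the original box.

Since $|U_0|\ge r^2e^{-b}$ and $|U_r|\le9r^2$, some $1\le j\le r$ has

$$|U_{j-1}|/|U_j|\ge(9e^b)^{-1/r}\ge1-2b/r .$$

Let $V$ consist of the nodes $U_j$ and the bonds assigned to $U_{j-1}$. It is independent because the block is good. Its number of nodes $n$ and its number of floppy modes $f_0$ satisfy

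$$n\ge r^2e^{-b},\qquad f_0\le4bn/r . \tag{S4}$$

We write $n(Q)$ for the number of nodes of $V$ in $Q$.

**Lemma 3 (sparse case).** *Suppose that a box has type $(a,b)$, with $B\le b\le a+1$ and $a\ge72\kappa$. Then the concentric box of side $5r$ contains a box of type $(a',b')$, with $a'\le a-\kappa$ and*

$$a'\ge\frac a9,\qquad 0<b'\le0.6\,b,\qquad \frac{a'}{b'}\ge\Big(1+\frac ab\Big)\Big(1-\frac{20\kappa}{a}-\frac1{\sqrt b}\Big). \tag{S5}$$

*Proof.* *(i) A box with few floppy modes.* Put $\Delta=\ln(1000b^2)$ and $m=re^{-\Delta}>1$. Tile the tripled box with boxes whose side is the largest power of two not exceeding $e^{(a+b)/2}$; this side is at most $r$. Subdivide these boxes dyadically, and call a dyadic box *heavy* if $n(Q)\ge m$.

The top boxes that are not heavy hold at most $36re^{-b}m\le n/2$ nodes. Every other node lies in a non-heavy child of a heavy box. Heavy boxes have side at least $\sqrt m$, so they occur in at most $b$ generations.

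Suppose that all heavy boxes had $d(3Q)>1$. Each generation would then contain at most $9f_0$ of them. By Eq. (S4), their non-heavy children would hold at most $36bf_0m<n/2$ nodes, a contradiction. So some heavy box $Q_0$ has $d(3Q_0)\le1$.

*(ii) A box where the nodes are spread out.* Set $\eta=3b/(a+b)$, which is at most $5/3$. Among the dyadic boxes inside $Q_0$, including $Q_0$, choose $Q$ to maximize $n(Q)w^{\eta-2}$, where $w$ is its side. Write $w=e^{a_1}$ and $n(Q)=w^2e^{-b_1}$. Comparison with $Q_0$ gives

$$\eta a_1-b_1\ge b/2-\Delta .$$

Now $b_1\ge0$ and $a_1\le(a+b)/2$, and $\Delta\le b/8$ for large $B$. It follows that

$$a_1\ge\frac{a+b}8,\qquad \frac{b_1}{a_1}\le\frac{2(b+\Delta)}{a+b},\qquad b_1\le b+\Delta. \tag{S6}$$

Cut $Q$ into boxes $q$ of side $t=w/K\ge8$. By maximality,

$$n(q)\le K^{\eta-2}n(Q)\le K^{-1/3}n(Q).$$

*(iii) Forces.* Delete any set of at most $k$ bonds from $V$, obtaining $V'$. Then $d(3Q)\le k+1$, so at most $50(k+1)$ boxes $q$ have $d(5q)>1/2$. By the choice of $K$, they hold at most $n(Q)/2$ nodes.

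To each remaining $q$ apply Lemma 1, with $\Lambda=5q$, $s=t/4$, and $I$ the nodes of $V$ in $q$. Take all $\chi_i$ equal to a single function, which is 1 within distance $t/2$ of $q$ and falls linearly to 0 at distance $t$. Its gradient is at most $2/t$, so

$$g(V';5q,s)\ge t\sqrt{n(q)}/4 .$$

A bond is counted in at most 25 boxes $5q$. Using the bound on $n(q)$,

$$g(V';3Q,s)\ge\frac t{100}\,\frac{n(Q)/2}{\sqrt{K^{\eta-2}n(Q)}}=\frac{w^2K^{-\eta/2}e^{-b_1/2}}{200}.$$

*(iv) The next box.* Since the block is good, the density of $s$-anchored nodes in $3Q$ is at least $K^{-\eta/2}e^{-b_1/2}/(16200\mu)$. Some box of side $s/2$ in $3Q$ has at least this density. It has type $(a',b')$, with

$$a'=a_1-\kappa,\qquad b'=b_1/2+\eta\kappa/2+\ln(16200\mu).$$

For large $B$, Eq. (S6) gives $a'\ge a_1(1-8\kappa/a)\ge a/9$ and $b'\le0.6b$. It also gives

$$\frac{b'}{a_1}\le\frac b{a+b}\Big(1+\frac{12\kappa}a+\frac{\Delta+8\ln(16200\mu)}b\Big).$$

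The last fraction is below $b^{-1/2}$ for large $B$, and Eq. (S5) follows. ∎

**Lemma 4 (dense case).** *For fixed $B$ and large $\ell$, no box of side $r\ge k$ has type $(\ln r,B)$, provided the concentric box of side $7r$ lies in the block.*

*Proof.* Suppose there is one. By Eq. (S4), $n\ge r^2e^{-B}$ and $f_0\le36Br$. Tile the tripled box with boxes $q$ whose side $t$ is the largest power of two not exceeding $r^{1/4}$.

After at most $k\le r$ deletions, at most $50(f_0+k)$ boxes have $d(5q)>1/2$. They hold $O(r^{3/2})$ nodes, which is less than $n/2$ for large $\ell$.

In each remaining box apply Lemma 1, with $\Lambda=5q$, $s=1$, and $I$ the nodes of $V$ in $q$. At distance $x$ from $i$, let $\chi_i$ be 1 for $x\le2$, be $\ln(t/x)/\ln(t/2)$ for $2\le x\le t$, and be 0 beyond. There are $O(x)$ nodes at distance $x$ from a given bond, so

$$\sum_i(\nabla_e\chi_i)^2\le\frac C{\ln^2t}\sum_{x\le t}\frac1x\le\frac C{\ln t}.$$

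Summing over $q$ gives $g(V';Q,1)\ge c\,r^2e^{-B}\sqrt{\ln t}$, where $Q$ is the concentric box of side $5r$. Since the block is good, $Q$ contains more than $c\,r^2e^{-B}\sqrt{\ln t}/(9\mu)$ anchored nodes. For large $\ell$ this exceeds $|Q|=25r^2$, a contradiction. ∎

**Lemma 5.** *For large $\ell$, no node within distance $\ell$ of the center of a good block belongs to a rigid cluster of more than $100\ell^2$ nodes.*

*Proof.* Suppose that some node does. Keep the $2n-3$ bonds that make its cluster rigid, where $n$ is now the size of the cluster. A subset $W$ of the cluster that omits at least two nodes is incident to at least

$$(2n-3)-[2(n-|W|)-3]=2|W|$$

of these bonds. By Hall's marriage theorem, every node of the cluster is $2\ell$-anchored. The cluster is connected, so it has at least $\ell/2$ nodes in a box of side $\ell$ centered on the given node. This box has type $(a_0,b_0)=(\ln\ell,\ln2\ell)$.

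Apply Lemma 3 repeatedly, as long as $b_j>B$. The concentric boxes of side $7e^{a_j}$ are nested, so the whole construction stays in the block. We show by induction that the hypotheses of the lemma persist and that

$$a_j/b_j\ge(j+1)/2 . \tag{S7}$$

This inequality gives $b_j\le a_j$ for $j\ge1$. Put $J=(\ln\ln\ell)/5$, so that $\kappa\le20J$.

- For $j\le J$, we have $a_j\ge9^{-j}\ln\ell\ge\sqrt{\ln\ell}$.
- For $j>J$, Eq. (S7) gives $a_j\ge Jb_j/2$, hence $\kappa/a_j\le40/b_j$.

In both cases $a_j\ge72\kappa$, if $B$ and then $\ell$ are large. The $b_i$ decrease geometrically and exceed $B$. The errors in Eq. (S5) therefore sum to

$$\sum_{i\le j}\Big(\frac{20\kappa}{a_i}+\frac1{\sqrt{b_i}}\Big)\le\frac{20\kappa(J+1)}{\sqrt{\ln\ell}}+\frac C{\sqrt B}\le\frac1{10}.$$

Iterating Eq. (S5) gives $a_{j+1}/b_{j+1}\ge0.9\,(a_0/b_0+j+1)$. Since $a_0/b_0\ge0.9$, this proves Eq. (S7) at step $j+1$.

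The iteration stops at a box with $b\le B$. The last step divides $a$ by at most 9, so

$$a\ge\tfrac19\min\big(\sqrt{\ln\ell},\,JB/2\big).$$

For large $\ell$ the side of this box is at least $(\ln\ell)^{B/90}\ge k$. This contradicts Lemma 4. ∎

### E. End of the proof.

Tile the lattice with rectangular cells whose sides lie between $\ell/2$ and $\ell$, and center a block on each cell. A rigid cluster of at least $n>100\ell^2$ nodes through a given node meets a connected set of $p=\lceil n/\ell^2\rceil$ cells that includes the cell of that node. By Lemma 5, all their blocks are bad.

There are at most $C^p$ such sets of cells, and each contains at least $p/C$ cells with disjoint blocks, where $C$ is an absolute constant. By Lemma 2, the probability in Eq. (2) is at most

$$\big(C\zeta^{1/C}\big)^p+e^{-cN}.$$

We choose the constants in the order $\mu$, $B$, $\ell$, $\alpha_0$. Since $2^{-k}\le\ell^{-13}$, taking $\ell$ large and then $\alpha_0$ small makes $C\zeta^{1/C}\le1/e$. As only $n\le N$ matters, Eq. (2) follows for a large enough $n_0$. Enlarging $n_0$ also covers $n\le100\ell^2$ and the finitely many small values of $N$. ∎
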